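\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\pf}{\operatorname{Pf}}
\newcommand{\uc}{\operatorname{uc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Ulrich bundles of small rank on cubics]{Ulrich bundles of small rank on cubic hypersurfaces of dimension at most eleven}
\author{Claude}
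\date{Autonomous unpublished manuscript}

\keywords{Matrix factorization, Ulrich bundle, cubic hypersurface, Cartan cubic, rational normal scroll, matrix pencil}

\begin{abstract}
We prove that every smooth complex cubic hypersurface of dimension at most $6$ is a linear section of the Cartan cubic, and hence carries an Ulrich bundle of rank $9$. By gluing two matrix factorizations along an auxiliary variable, we construct Ulrich bundles of rank $27$, $54$, and $243$ on a general cubic of dimension $8$, $9$, and at most $11$, respectively. We also show that the Ulrich complexity of a general cubic is $9$ in dimensions $6$ and $7$, and is $18$ or $27$ in dimension $8$.
\end{abstract}
\maketitle

\section{Introduction}

A matrix factorization of a homogeneous polynomial $f$, in the sense of Eisenbud \cite{Eis80}, consists of square matrices $A,B$ of polynomials with $AB=BA=f\cdot\Id$. When the entries of $A$ are linear forms, its cokernel is an \emph{Ulrich sheaf} on the hypersurface $X=V(f)$ \cite{ESW03}. The least rank of such a sheaf is the \emph{Ulrich complexity} $\uc(X)$ \cite{BES17}.

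Backelin and Herzog \cite{BH89} proved that this number is finite. For a cubic written as a sum of $k$ products of linear forms, their construction has rank $3^{k-2}$. A general cubic in $v$ variables needs $k\ge\binom{v+2}{3}/(3v-2)$ products, so this bound grows very quickly.

Much better results are known in small dimension. Smooth cubic curves and surfaces are determinantal, and smooth cubic threefolds are Pfaffian \cite{Bea00}. Faenzi and Kim \cite{FK22} found an Ulrich bundle of rank $6$ on every smooth cubic fourfold, which is optimal for a very general one \cite{KS20}. In the next dimensions one has the following theorem of Iliev and Manivel, for which Kim and Schreyer gave a second proof and an explicit matrix.

\begin{thm}[\cite{IM14,Man19,KS20}]\label{thm:known}
A general cubic hypersurface of dimension at most $7$ carries an Ulrich bundle of rank $9$.
\end{thm}

Both proofs realize the cubic as a linear section of the Cartan cubic in $\PP^{26}$. They rest on the dominance of a map, so they do not apply to a prescribed smooth cubic. They also stop at dimension $7$, because a general cubic eightfold is not such a section. Whether it nevertheless has an Ulrich bundle of rank $9$ was left open in \cite{KS20}. For a general cubic of dimension $8,9,10,11$, the best upper bounds known to us come from \cite{BH89}, and they are at least $3^6,3^8,3^9,3^{11}$.

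In the other direction, Lopez, Raychaudhury and Takahashi \cite{LRT26} showed that $\uc(X)\ge6$ for a very general cubic sixfold and for a smooth cubic sevenfold. Dhillon, Ramanathan and Visscher \cite{DRV26} showed that $9$ divides every Ulrich rank on a very general cubic eightfold, and that $\uc(X)\ge18$ for a smooth cubic ninefold.

We extend Theorem \ref{thm:known} in both respects, and show that its rank and its range of dimensions are sharp.

\begin{thm}\label{thm:main}
The following statements hold over $\CC$.
\begin{enumerate}
\item Every smooth cubic hypersurface of dimension at most $6$ is a linear section of the Cartan cubic, and carries an Ulrich bundle of rank $9$.
\item A general cubic hypersurface of dimension $n$ carries an Ulrich bundle of rank $27$ if $n=8$, of rank $54$ if $n=9$, and of rank $243$ if $n=10$ or $11$.
\item The Ulrich complexity of a general cubic hypersurface of dimension $6$ or $7$ is $9$. That of a general cubic eightfold is $18$ or $27$.
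\end{enumerate}
\end{thm}

For (1), we find an unobstructed rational normal scroll of degree $6$ in every smooth cubic sixfold, and deform the resulting expression of the cubic to Cartan's equation. For (2), we write the cubic as a difference $F-G$ of cubics in one more variable. Here $F$ is a section of the Cartan cubic, and $G$ is a section of the determinant, the Pfaffian, or the Cartan cubic. All computations are done by hand.

Two natural questions remain open. We do not know whether (1) holds for every smooth cubic sevenfold, and we cannot decide between the two values in (3).

Section \ref{sec:prelim} contains the lower bounds and the gluing construction. We prove (1) in Section \ref{sec:six}, and (2) and (3) in Section \ref{sec:glue}.

\section{Preliminaries}\label{sec:prelim}

The ground field is $\CC$, and $\zeta=e^{2\pi i/3}$. The word \emph{general} refers to a dense Zariski open set. Angle brackets denote linear spans.

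\begin{defn}
A \emph{linear matrix factorization of size $s$} of a nonzero form $f$ is a pair of $s\times s$ polynomial matrices with $AB=BA=f\cdot\Id$, where the entries of $A$ are linear forms.
\end{defn}

If $X=V(f)$ is a smooth cubic, the cokernel of $A\colon\cO(-1)^s\to\cO^s$ is an Ulrich bundle of rank $s/3$ on $X$, and every Ulrich bundle arises in this way \cite{Bea00,ESW03}. In particular, Ulrich bundles are globally generated and restrict to Ulrich bundles on smooth linear sections. The cubics having a linear matrix factorization of a given size form a constructible set.

\begin{exmp}\label{ex:models}
The $3\times3$ determinant has a linear matrix factorization of size $3$, and the $6\times6$ Pfaffian has one of size $6$. After splitting a skew-symmetric matrix into $3\times3$ blocks and changing some signs, the Pfaffian reads
\begin{equation}\label{eq:pf}
\det M+\rho^TM\sigma,\qquad M\in\CC^{3\times3},\quad\rho,\sigma\in\CC^3.
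\end{equation}
The Cartan cubic $N$ is the $E_6$-invariant cubic form in $27$ variables. Its Hessian matrix gives a linear matrix factorization of size $27$ \cite{IM14,Man19,KS20}. We use two standard coordinate expressions. Cartan's form (cf.\ \cite[Section 3]{KS20}) is
\begin{equation}\label{eq:cartan}
N=\pf(Y)+x^TYz,\qquad Y\in{\textstyle\bigwedge^2}\CC^6,\quad x,z\in\CC^6,
\end{equation}
and Tits' form \cite[Chapter IX]{Jac68} is
\begin{equation}\label{eq:tits}
N=\det M_0+\det M_1+\det M_2-\tr(M_0M_1M_2),\qquad M_i\in\CC^{3\times3}.
\end{equation}
\end{exmp}

Let $\Phi$ be one of these three cubics. A \emph{section} of $\Phi$ is a cubic form $\Phi\circ\varphi$, given together with the linear map $\varphi$, which need not be injective. It inherits the matrix factorization of $\Phi$. Its \emph{tangent ideal} is generated by the pullbacks under $\varphi$ of all partial derivatives of $\Phi$. By the chain rule, the cubic part of the tangent ideal is the image of the differential of $\varphi\mapsto\Phi\circ\varphi$.

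We now turn to lower bounds. The Chern character used below is the one in \cite{KS20,LRT26}. The divisibility assertions are special cases of \cite[Corollary 3.5]{DRV26}, and the argument for eightfolds adapts the one given there for ninefolds. For sixfolds we use log-concavity of Chern classes (cf.\ \cite{RT23}).

\begin{prop}\label{prop:lower}
Let $\cE$ be an Ulrich bundle of rank $r>0$ on a smooth cubic $X$ of dimension $n\ge5$. Then $3\mid r$ and $r\ge6$. If $n=6$ and $X$ is very general, then $r\ge9$. If $n=8$ and $X$ is very general, then $9\mid r$ and $r\ge18$.
\end{prop}

\begin{proof}
For the first assertion we restrict to a smooth section of dimension $5$. In all three cases, the algebraic cohomology classes are then polynomials in the hyperplane class $H$, by the Lefschetz and Noether--Lefschetz theorems. Put $\cF=\cE(-1)$. Grothendieck--Riemann--Roch, applied to the linear resolution of $\cE$, gives
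\[
\ch(\cF)=\frac{3r}{e^H+1+e^{-H}}
=r\Big(1-\frac{H^2}{3}+\frac{H^4}{12}-\frac{7H^6}{360}+\frac{809H^8}{181440}\Big).
\]
With $m=r/3$, Newton's identities yield
\begin{align*}
c(\cF)={}&1+mH^2+\frac{m(m-3)}2H^4+\frac{m(m^2-9m+42)}6H^6\\
&+\frac{m(m^3-18m^2+195m-1618)}{24}H^8.
\end{align*}
Since $H^4(X,\mathbb Z)=\mathbb ZH^2$, the number $m$ is an integer. If $r=3$, then $c_4(\cF)\ne0$, which is impossible.

Suppose $n=r=6$. Then $c(\cF)=1+2H^2-H^4+\frac{28}3H^6$, so
\[
c_4(\cE)=26H^4,\qquad c_5(\cE)=12H^5,\qquad c_6(\cE)=\tfrac{34}3H^6.
\]
The pairs $(x,[\sigma])$ with $\sigma\in H^0(\cE)$ and $\sigma(x)=0$ form a projective bundle $Z\subset X\times\PP^{17}$ over $X$. Its class is $\sum c_k(\cE)\xi^{6-k}$, where $\xi$ is the hyperplane class of $\PP^{17}$. Hence $\int_ZH^{6-k}\xi^{11+k}=\int_Xc_k(\cE)H^{6-k}$. These numbers are log-concave in $k$ by the Khovanskii--Teissier inequalities \cite[Section 1.6]{Laz04}. This contradicts $12^2<26\cdot\frac{34}3$.

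Suppose $n=8$. Riemann--Roch and the residue theorem in $s=e^{-H}$ give
\begin{align*}
\chi(\cF\otimes\cF^\vee)
&=\operatorname*{Res}_{H=0}\frac{9r^2(1-e^{-3H})\,dH}{(e^H+1+e^{-H})^2(1-e^{-H})^{10}}\\
&=9r^2\sum_{s=\zeta,\zeta^2}\frac{s}{(1+2s)(1-s)^9}=\frac{r^2}{27}.
\end{align*}
Thus $9\mid r$. If $r=9$, then $c(\cF)=1+3H^2+12H^6-146H^8$, and so
\[
c_8(\cE)=(9+7\cdot3+3\cdot12-146)H^8=-80H^8.
\]
This contradicts the global generation of $\cE$.
\end{proof}

The gluing construction is a variant of the usual tensor product constructions (cf.\ \cite{BH89,HUB91}). Geometrically, it takes the tensor product of two Ulrich sheaves on the complete intersection $V(F,G)$, and pushes it forward along the triple cover $V(F,G)\to V(F-G)$.

\begin{lem}\label{lem:glue}
Let $F,G\in\CC[t,x_1,\dots,x_v]$ be cubic forms with linear matrix factorizations of sizes $s$ and $s'$. Suppose that $t^3$ occurs in $F$, and that $h=F-G$ is nonzero and independent of $t$. Then $h$ has a linear matrix factorization of size $ss'$ over $\CC[x_1,\dots,x_v]$.
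\end{lem}

\begin{proof}
The linear matrix for $F$ is invertible at $(t,x)=(1,0)$. We may therefore assume that it is $t\cdot\Id-M(x)$. Dividing $F\cdot\Id$ by this matrix, as a polynomial in $t$, shows that $F(M,x)=0$. Likewise $G(M',x)=0$ for a linear matrix $M'(x)$ of size $s'$. The matrices $P=M\otimes\Id$ and $Q=\Id\otimes M'$ commute, and
\[
h\cdot\Id=F(Q,x)-G(Q,x)=F(Q,x)-F(P,x).
\]
The right-hand side is the product of $Q-P$ and a polynomial in $P,Q,x$.
\end{proof}

\section{Representing a smooth cubic sixfold}\label{sec:six}

Pfaffian cubic fourfolds are closely related to quartic scrolls (see \cite{BRS19}). Sextic scrolls play a similar role for the Cartan cubic, because the term $x^TYz$ in \eqref{eq:cartan} is a combination of the $2\times2$ minors of a $2\times6$ matrix.

\begin{thm}\label{thm:six}
The equation of every smooth cubic hypersurface of dimension at most $6$ is a section of the Cartan cubic.
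\end{thm}

Adding the cube of a new variable preserves smoothness, so it suffices to treat a smooth sixfold $X=V(f)\subset\PP^7$. Its variety of lines $F_1(X)$ is smooth and irreducible of dimension $8$ \cite{AK77}. For $p\in X$, the lines of $X$ through $p$ form a scheme $M_p$. It is cut out by a quadric and a cubic in the $\PP^5$ of lines through $p$ in the tangent hyperplane $T_p$. The planes of $X$ through $p$ correspond to the lines in $M_p$.

For a plane $\Pi=V(u_1,\dots,u_5)\subset X$, write $f\equiv\sum u_iq_i$ modulo $(u_1,\dots,u_5)^2$, where the $q_i$ are conics on $\Pi$. They have no common zero, and the normal bundle $N_{\Pi/X}$ is the kernel of $(q_i)\colon\cO_\Pi(1)^5\to\cO_\Pi(3)$. We call $\Pi$ \emph{good} if the $q_i$ are linearly independent.

\begin{lem}\label{lem:planes}\leavevmode
\begin{enumerate}
\item There is a dense open set $X^\circ\subset X$ such that, for $p\in X^\circ$, the scheme $M_p$ is a smooth threefold containing a positive-dimensional family of lines, and every plane of $X$ through $p$ is good.
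\item The good planes form a variety of pure dimension $5$. A general line of $X$ lies in no plane of $X$.
\item A line lies in only finitely many good planes. Two general members of an irreducible curve of good planes through a point $p$ meet only at $p$.
\end{enumerate}
\end{lem}

\begin{proof}
The sections of $N_{\Pi/X}$ are the linear syzygies of the $q_i$. Let $e\ge3$ be the dimension of the span of the $q_i$. Three general members of this span form a regular sequence. Their quotient ring is Gorenstein with socle in degree $3$, so any further independent conic generates that socle. Consequently a basis of the span has $0$, $2$, or $5$ independent linear syzygies for $e=3$, $4$, or $5$. If $e\le4$, the sections of the rank $4$ bundle $N_{\Pi/X}$ thus span at most three dimensions in each fiber.

(1) Stratify the variety of planes into smooth pieces, and apply generic smoothness to the universal families. For every plane $\Pi$ through a general point $p$, the sections of $N_{\Pi/X}$ then span the fiber at $p$. Hence $\Pi$ is good. Generic smoothness for the universal line shows that $M_p$ is a smooth threefold. Every intersection of a quadric and a cubic in $\PP^5$ contains a line \cite{DM98}, and each component of its variety of lines has dimension at least $8-3-4=1$.

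(2) The variety of planes has dimension at least $15-10=5$ everywhere, and its tangent space at a good plane has dimension $5$. The lines in good planes therefore form a family of dimension at most $7$. A general line meets $X^\circ$, so any plane of $X$ containing it would be good.

(3) A section of $N_{\Pi/X}$ vanishing along a line gives a constant linear relation among the $q_i$. It is therefore zero if $\Pi$ is good. Both assertions follow by applying this to a tangent vector of the family in question.
\end{proof}

\begin{lem}\label{lem:quadrics}
A general line $\ell\subset X$ lies on three quadric surfaces $Q_1,Q_2,Q_3\subset X$, each of rank at least $3$, which together span $\PP^7$.
\end{lem}

\begin{proof}
If a plane $\Pi\subset X$ meets $\ell$, then $X\cap\langle\Pi,\ell\rangle=\Pi\cup Q$ for a quadric $Q\supset\ell$. Since $\ell$ lies in no plane of $X$, the quadric $Q$ has rank at least $3$ and spans $\langle\Pi,\ell\rangle$. It is thus enough to find three planes meeting $\ell$ which, together with $\ell$, span $\PP^7$.

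\emph{Step 1.} Choose a general $p\in X$ and an irreducible complete curve $\Gamma$ of lines in $M_p$. Then choose a general $[\ell]\in M_p$. By the Lefschetz theorem, $\operatorname{Pic}M_p=\mathbb Z\cdot\cO(1)$, so every hyperplane section of $M_p$ is a prime divisor.

By Lemma \ref{lem:planes}(3), two general members of $\Gamma$ are skew. Together with $[\ell]$, they span a hyperplane of $\PP^5$. Suppose that this hyperplane were independent of the two members. Then the surface swept out by $\Gamma$ would be the whole hyperplane section, and would contain $[\ell]$. This contradicts Lemma \ref{lem:planes}(2). So we obtain two distinct hyperplanes $\Lambda,\Lambda'$ in this way, and $M_p\cap\Lambda\cap\Lambda'$ is a curve.

\emph{Step 2.} Let $\mathcal P$ be a component of the variety of good planes whose members cover a dense subset of $X$. Consider
\[
\mathcal J=\{(\Pi,p',\ell,p)\mid\Pi\in\mathcal P,\ p'\in\Pi\cap X^\circ,\ [\ell]\in M_{p'},\ p\in\ell\}.
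\]
It is irreducible of dimension $5+2+3+1=11$, and it dominates the $9$-dimensional variety of pairs $(\ell,p)$.

At a general point of $\mathcal J$ we have $\ell\not\subset\Pi$ and $p\ne p'$, and the residual quadric $Q\subset\langle\Pi,\ell\rangle$ is smooth. To see that these open conditions can be met, fix a plane $\Pi\in\mathcal P$ meeting $X^\circ$. The residual quadrics are the fibers of $\operatorname{Bl}_\Pi X\to\PP^4$, so a general one is smooth. It meets $\Pi$ in a general member of $\langle q_1,\dots,q_5\rangle$, which is a smooth conic meeting $X^\circ$. Take $p'\in X^\circ$ on this conic, and take for $\ell$ a line of the quadric through $p'$.

\emph{Step 3.} For our general pair $(\ell,p)$, Step 2 gives a two-dimensional family of such planes $\Pi$. Let $\ell^*$ be the second line of $Q$ through $p$. The plane $\langle\ell,\ell^*\rangle$ cuts $X$ in $\ell$, $\ell^*$, and a third line contained in $\Pi$. By Lemma \ref{lem:planes}(3), the map $\Pi\mapsto\ell^*$ therefore has finite fibers. Hence the points $[\ell^*]$ sweep out a surface in $M_p$. After interchanging $\Lambda$ and $\Lambda'$ if necessary, we can choose $\Pi$ with $[\ell^*]\notin\Lambda$.

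Now $\ell$, $\ell^*$, and the two planes defining $\Lambda$ span $T_p$. Moreover $\langle\Pi,\ell\rangle\not\subset T_p$, because $\Pi\cup Q$ is smooth at $p$. These two planes and $\Pi$ have the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:six}]
Take a very general line $\ell$ and quadrics $Q_i$ as in Lemma \ref{lem:quadrics}. The ruling of $Q_i$ containing $\ell$ is a conic in $F_1(X)$. It passes through a very general point, so it is free \cite[Theorem II.3.11]{Kol96}. Attach the three conics to a copy of $\PP^1$ that is contracted to $[\ell]$. This tree of free curves deforms to a morphism $g\colon\PP^1\to F_1(X)$ of degree $6$ with $H^1(g^*T_{F_1(X)})=0$ \cite[Theorem II.7.6]{Kol96}. The lines parametrized by $g$ still span $\PP^7$, since this is an open condition.

Let $\cG$ be the pullback under $g$ of the dual tautological bundle. It is globally generated of rank $2$ and degree $6$, so $h^0(\cG)=8$. The spanning property then says that $H^0(\cO_{\PP^7}(1))\to H^0(\cG)$ is an isomorphism. Thus $g$ sweeps out a rational normal scroll in $X$, possibly a cone. The multiplication
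\[
H^0(\cO_{\PP^1}(1))\otimes H^0(\cG(-1))\longrightarrow H^0(\cG)
\]
is a $2\times6$ matrix of linear forms, whose rows we call $x$ and $z$. The map $\Sym^3H^0(\cG)\to H^0(\Sym^3\cG)$ is surjective, and its kernel is spanned by the linear multiples of the $2\times2$ minors \cite{EH87}. Hence $f=x^TYz$ for a skew-symmetric matrix $Y$ of linear forms.

We claim that the map $(x,z,Y)\mapsto x^TYz$, from triples with linear entries to cubic forms, is a submersion at this point. Let $f_\epsilon$ be a deformation of $f$ over $\CC[\epsilon]/(\epsilon^2)$. Its relative scheme of lines is smooth, and $H^1(g^*T_{F_1(X)})=0$, so $g$ extends. This gives a deformation $\cG_\epsilon$ of $\cG$. The bundles $\cG(-1)$, $\cG$, and $\Sym^3\cG$ have no $H^1$. The modules of sections of their deformations are therefore free, and reduce to the original spaces modulo $\epsilon$.

We obtain deformed rows $x_\epsilon,z_\epsilon$. By Nakayama's lemma, the linear multiples of their minors generate the kernel of $\Sym^3H^0(\cG_\epsilon)\to H^0(\Sym^3\cG_\epsilon)$, which is a free direct summand. The element $f_\epsilon-x_\epsilon^TYz_\epsilon$ lies in this kernel and vanishes modulo $\epsilon$. It thus equals $\epsilon\,x^TY'z$ for some skew-symmetric linear matrix $Y'$. This proves the claim.

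By the implicit function theorem, the equation
\[
f=x^TYz+\theta\pf(Y)
\]
now has a solution $(x,z,Y)$ for every small $\theta\in\CC$. Take $\theta\ne0$ and replace $(x,Y)$ by $(\theta^{-1/3}x,\theta^{1/3}Y)$. This puts $f$ in the form \eqref{eq:cartan}.
\end{proof}

Theorem \ref{thm:main}(1) follows by Example \ref{ex:models}. The linear map defining the section is injective, since a smooth cubic is not a cone.

\begin{rem}
This argument does not extend to sevenfolds. Rational normal threefold scrolls in $\PP^8$ depend on $69$ parameters and impose $70$ conditions on cubics, so a general cubic sevenfold contains none.
\end{rem}

\section{Gluing two matrix factorizations}\label{sec:glue}

We now apply Lemma \ref{lem:glue} to the Cartan cubic and each of the three cubics in Example \ref{ex:models}.

\begin{thm}\label{thm:glue}
A general cubic form in $10$, $11$, or $13$ variables has a linear matrix factorization of size $27\cdot3$, $27\cdot6$, or $27\cdot27$, respectively.
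\end{thm}

The proof is a tangent space computation at one section of the Cartan cubic, which comes from the classical $(\mathbb Z/3)^3$-grading of the exceptional Jordan algebra. We first describe this section.

Write $\mathbb F_9=\mathbb F_3(\iota)$ with $\iota^2=-1$, and put $[a+b\iota,a'+b'\iota]=ab'-a'b$. The element $\gamma=1-\iota$ generates $\mathbb F_9^*$. It satisfies $[\gamma u,\gamma v]=-[u,v]$ and
\[
1+\gamma=\gamma^7,\quad1+\gamma^2=\gamma^3,\quad1+\gamma^3=\gamma^5,\qquad
-[1,\gamma]=[1,\gamma^2]=[1,\gamma^3]=1.
\]
Define $3\times3$ matrices by $P_{a+b\iota}\,e_k=\zeta^{b(k-a)}e_{k+a}$ for $k\in\mathbb Z/3$. They form a basis of $\CC^{3\times3}$, they are traceless except for $P_0=\Id$, and $P_uP_v=\zeta^{[u,v]}P_{u+v}$. Take variables $t$ and $x_j$ for $j\in\mathbb Z/8$, and substitute
\[
M_0=t\cdot\Id,\qquad M_1=\sum_{j\text{ even}}x_jP_{\gamma^j},\qquad M_2=\sum_{j\text{ odd}}x_jP_{\gamma^j}
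\]
in \eqref{eq:tits}. Since $\tr(M_1M_2)=0$, we get a section of the form
\[
F=t^3+f(x_0,\dots,x_7).
\]
(It is in fact the Fermat cubic.)

Its tangent ideal $I$ is generated by the entries of $t^2\Id-M_1M_2$, $\adj M_1-tM_2$, and $\adj M_2-tM_1$. We expand these in the basis $P_v$, using $\adj M=M^2-\frac12\tr(M^2)\Id$ for traceless $M$. This shows that $R=\CC[t,x]/I$ is defined by the $27$ relations
\begin{equation}\label{eq:rel}
\begin{aligned}
t^2&=x_j^2=0,&\qquad x_jx_{j+2}&=-tx_{j+3},\\
x_jx_{j+3}&=-\zeta x_{j-2}x_{j-1},&x_jx_{j+4}&=-x_{j+2}x_{j+6}.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:R3}
We have $R_3=0$.
\end{lem}

\begin{proof}
By \eqref{eq:rel}, $R_3$ is spanned by the squarefree monomials in the $x_j$. Up to a shift of the indices there are seven of them. The relation $x_2x_5=-\zeta x_0x_1$ kills $x_0x_1x_2$, $x_0x_1x_5$, and $x_0x_2x_5$. The relations
\[
x_1x_4=-\zeta x_7x_0,\qquad x_0x_2=-tx_3,\qquad x_0x_4=-x_2x_6
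\]
kill $x_0x_1x_4$, $x_0x_2x_3$, and $x_0x_2x_4$. There remains $n_j=x_jx_{j+1}x_{j+3}$. From $n_j=-tx_jx_{j+4}$ we get $n_j=-n_{j-2}$. Rewriting the factor $x_jx_{j+3}$ gives $n_j=-\zeta n_{j-2}$. Hence $n_j=0$.
\end{proof}

\begin{rem}
Lemma \ref{lem:R3} already shows that a general cubic in $9$ variables is a section of the Cartan cubic. In \cite{IM14} this was checked with a computer at a different point.
\end{rem}

We also need the multiplication $R_1\times R_1\to R_2$. Let $\eta=e^{2\pi i/8}$. For $s\in\mathbb Z/8$, put
\[
y_s=\sum_j\eta^{sj}x_j,\qquad u_s=\sum_j\eta^{sj}x_jx_{j+1},\qquad w_s=\sum_j\eta^{sj}x_jx_{j+4}.
\]
The shift of indices grades $R$ by $\mathbb Z/8$. These three elements have \emph{weight} $s$, and $t$ has weight $0$. We have $w_s=0$ for $s\ne2,6$. The elements $u_s$, $ty_s$, $w_2$, $w_6$ form a basis of the $18$-dimensional space $R_2$.

Set $s=a+b$, $\alpha=\eta^a$, $\beta=\eta^b$, and $\kappa=\alpha/\beta+\beta/\alpha$. Collecting the terms $x_jx_{j\pm d}$ for $d=1,\dots,4$ and using \eqref{eq:rel}, we find
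\begin{equation}\label{eq:prod}
y_ay_b=(\alpha+\beta)\big(1-\zeta\eta^{3s}(\kappa-1)\big)u_s-\kappa\eta^{-2s}\,ty_s+(-1)^bw_s.
\end{equation}

\begin{lem}\label{lem:indep}
Let $\{a,b\}\ne\{a',b'\}$ be unordered pairs with the same sum $s$.
\begin{enumerate}
\item Suppose $s\ne2,6$. Then $y_ay_b$ and $y_{a'}y_{b'}$ are linearly independent unless $a-b\equiv a'-b'\equiv2\pmod4$. Also $y_ay_b$ and $ty_s$ are linearly independent unless $a-b=4$.
\item If $s=2$ or $6$, then $ty_s$, $y_ay_b$, $y_{a'}y_{b'}$ are linearly independent.
\item The products $y_1y_5$, $y_2y_4$, $y_7^2$ are linearly independent.
\end{enumerate}
\end{lem}

\begin{proof}
We use \eqref{eq:prod} and the independence of $1,\zeta$ over $\mathbb Q(\eta)$. Note that for fixed $s$, the pair $\{a,b\}$ is determined by $\alpha+\beta$.

(1) If the two products are dependent, then
\[
\kappa'(\alpha+\beta)=\kappa(\alpha'+\beta'),\qquad
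\kappa'(\alpha+\beta)(\kappa-1)=\kappa(\alpha'+\beta')(\kappa'-1).
\]
If the first value is nonzero, then $\kappa=\kappa'$ and the pairs coincide. So it is zero. Since $\alpha+\beta=0$ implies $\kappa=-2$, and the pairs are distinct, this forces $\kappa=\kappa'=0$. That is the stated exception. The last assertion follows from the coefficient of $u_s$.

(2) Dependence modulo $ty_s$ implies $(-1)^b(\alpha+\beta)=(-1)^{b'}(\alpha'+\beta')$. Then $\{\alpha',\beta'\}=\pm\{\alpha,\beta\}$, so $a,b,a',b'$ all have the same parity. Thus $\alpha+\beta=\alpha'+\beta'$, a contradiction.

(3) Modulo $u_6$, the only relation up to scalars is $y_1y_5+2y_2y_4+y_7^2\equiv0$. The coefficient of $u_6$ in this sum is $2(\eta^2+\eta^4)(1+\zeta\eta^2)+2\eta^7(1-\zeta\eta^2)$, which is nonzero.
\end{proof}

Let $C=R/(y_1)$ and $W=\langle y_0,y_2,y_3,\dots,y_7\rangle$, so that $C_1=\CC t\oplus W$. By Lemma \ref{lem:indep}, the weight $s$ part of $C_2$ is zero for $s=1$ and two-dimensional for $s=2,6$. For every other $s$ it is the line spanned by $ty_s$. Thus $\dim C_1=8$ and $\dim C_2=9$.

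Multiplication by $t$ is injective on $W$, and $C_2/tC_1$ is the sum of two lines, of weights $2$ and $6$. The components of $v\mapsto v^2\in C_2/tC_1$ are quadratic forms $\omega_2,\omega_6$ on $W$. By Lemma \ref{lem:indep}(2), we have $\omega_s(y_a,y_b)\ne0$ exactly when $a+b=s$. A nonzero combination of $\omega_2$ and $\omega_6$ therefore splits into a nonzero block on the odd $y_a$ and a nonzero block with zero diagonal on the even $y_a$. Hence
\begin{equation}\label{eq:rank}
\text{every nontrivial combination of $\omega_2$ and $\omega_6$ has rank at least $3$.}
\end{equation}

\begin{prop}\label{prop:pencil}
Let $p\in W$ be general.
\begin{enumerate}
\item No nonzero polynomial $\omega(\lambda)\in C_2^*[\lambda]$ of degree at most $5$ annihilates $(t+\lambda p)C_1$ for all $\lambda$.
\item For general $c\in W$, we have $C_2=mC_1+\langle t,p,c\rangle^2$ for every nonzero $m\in\langle t,p\rangle$.
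\end{enumerate}
\end{prop}

\begin{proof}
Let $D\subset\PP^7$ be the scheme of those $[m]$, with $m\in C_1$, for which $m\colon C_1\to C_2$ is not injective. It is defined by the nine maximal minors, which have degree $8$. We show that $D$ has codimension at least $2$, by studying it along the line through $[t]$ and $[y_2]$.

Suppose $\lambda\ne0$ and $(\lambda t+y_2)(e\,t+\sum e_ay_a)=0$ in $C$. We apply Lemma \ref{lem:indep} to each weight in turn. Weights $3,5,7$ give $e_3=e_5=e_7=0$. Weight $6$ gives $e_4=e_6=0$. Weights $0,4,2$ then give $e_0=0$, $e_2=0$, and $e=0$. So the line meets $D$ at most in $[t]$ and $[y_2]$.

By the same lemma, multiplication by $y_2$ has kernel $\CC y_7$. Its cokernel has weights $3$ and $6$, and is spanned by $y_7y_4$ and $y_7^2$. Near $[y_2]$, the scheme $D$ is defined by two equations, whose differentials are the components of $m\mapsto my_7\in C_2/y_2C_1$. This map is surjective, so $D$ has codimension $2$ at $[y_2]$.

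Now let $m=t+v$ with $v\in W$ small. Then $m$ is injective on $W$, and $m(t-v)=-v^2$. Near $[t]$, the scheme $D$ is therefore defined by the two components of $v^2\in C_2/mW$. Their leading forms are $\omega_2$ and $\omega_6$, which have no common factor by \eqref{eq:rank}. So $D$ has codimension $2$ at $[t]$ as well. Every hypersurface meets our line, and hence $D$ contains no hypersurface.

(1) For general $p$, the line of the $m=\mu t+\lambda p$ now meets $D$ only at $[t]$, with length $2$. On this line the nine minors are $\lambda^2$ times binary sextics without a common zero. With suitable signs, these sextics are the coordinates of a nowhere vanishing family $\omega_m\in C_2^*$ annihilating $mC_1$. For $[m]\ne[t]$, the element $\omega_m$ spans the annihilator. Every polynomial family of annihilators is thus a polynomial multiple of this one. This proves (1).

(2) For $m=t$, the squares $p^2$ and $c^2$ span $C_2/tC_1$, because $\omega_2$ and $\omega_6$ are independent. For $[m]\ne[t]$, it suffices that $\omega_m(tc)$ and $\omega_m(c^2)$ do not both vanish.

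The linear form $c\mapsto\omega_m(tc)$ on $W$ is nonzero. Otherwise $\omega_m$ would annihilate both $tC_1$ and $pC_1$, contrary to (1). The quadratic form $c\mapsto\omega_m(c^2)$ has rank at least $3$ at $m=t$ by \eqref{eq:rank}, and hence for all but finitely many $[m]$. For these $[m]$ it is irreducible, so the common zeros of the two forms have codimension $2$ in $W$. For the remaining $[m]\ne[t]$ they have codimension at least $1$. The union of all these zero sets is therefore not dense in $W$.
\end{proof}

The next proposition reduces Theorem \ref{thm:glue} to a condition on the quadrics in the tangent ideal of the second cubic.

\begin{prop}\label{prop:criterion}
Let $\Phi$ be one of the cubics in Example \ref{ex:models}, and let $s\in\{3,6,27\}$ be the size of its factorization. Let $t,p,c$ be variables, and let $U$ be the span of $k\le6$ further variables. Suppose that $\Phi$ has a section $G=t^3+g(p,c,U)$ whose tangent ideal $J$ satisfies
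\begin{equation}\label{eq:star}
J_2+mU+\langle t,p,c\rangle^2=\langle t,p,c,U\rangle^2\qquad\text{for all }0\ne m\in\langle t,p\rangle.
\end{equation}
Then a general cubic form in $8+k$ variables has a linear matrix factorization of size $27s$.
\end{prop}

\begin{proof}
Put $P=\langle t,p\rangle$. Let $\bar J\subset U^2\oplus Uc\oplus UP$ be the image of $J_2$ modulo $\langle t,p,c\rangle^2$, and let $K=\bar J\cap UP$. By \eqref{eq:star}, the space $\bar J$ projects onto $U^2\oplus Uc$, and
\begin{equation}\label{eq:K}
K+Um=UP\qquad\text{for all }0\ne m\in P.
\end{equation}
Let $G_\mu=G(t,p,\mu c,\mu^3U)$, with tangent ideal $J_\mu$. This substitution multiplies $U^2$, $Uc$, $UP$ by $\mu^6$, $\mu^4$, $\mu^3$, and the monomials in $\langle t,p,c\rangle^2$ by $1$, $\mu$, or $\mu^2$. Hence every element of $U^2+Uc+K$ is a limit of elements of $J_\mu$ as $\mu\to\infty$.

Now regard $G_\mu$ as a cubic in $S=\CC[t,x_0,\dots,x_7,U]$, by substituting $y_1$ for $c$ and a general element of $W$ for $p$. We claim that $I$, $U^2$, $Uy_1$, and $K$ generate all cubics of $S$. By Lemma \ref{lem:R3}, the quotient of $S_3$ by the multiples of the first three is $U\otimes C_2$. So we must show that $K\cdot C_1=U\otimes C_2$.

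By \eqref{eq:K}, the inclusion $K\subset U\otimes P$ is a pencil of linear maps $K\to U$, all of whose members are surjective. Its Kronecker normal form \cite[Chapter XII]{Gan59} thus has only blocks of size $e\times(e+1)$. In other words, $U$ is a direct sum of subspaces with bases $a_1,\dots,a_e$, where $e\le k\le6$, such that $K$ contains
\[
a_1t,\qquad a_{i+1}t+a_ip\quad(1\le i<e),\qquad a_ep.
\]
Take a linear form on $U\otimes C_2$ that vanishes on $K\cdot C_1$, and let $\nu_i\in C_2^*$ be its restriction to $a_i\otimes C_2$. Then $\sum\lambda^{i-1}\nu_i$ annihilates $(t+\lambda p)C_1$ and has degree at most $5$. It is zero by Proposition \ref{prop:pencil}(1). This proves the claim.

By semicontinuity, $I$ and $J_\mu$ generate all cubics of $S$ for large $\mu$. The map $(\varphi,\psi)\mapsto N\circ\varphi-\Phi\circ\psi\in S_3$ is therefore a submersion at the pair of linear maps defining $F$ and $G_\mu$. Its value $F-G_\mu$ there is independent of $t$. Every nearby cubic $h\in\CC[x_0,\dots,x_7,U]$ is thus the difference of a section of $N$ and a section of $\Phi$, both containing $t^3$. By Lemma \ref{lem:glue}, such an $h\ne0$ has a linear matrix factorization of size $27s$. The set of cubics with this property is constructible, so it contains a dense Zariski open set.
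\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:glue}]
We exhibit a cubic $G$ as in Proposition \ref{prop:criterion} in each case.

\emph{The determinant, $k=2$.} Let $U=\langle\ell_1,\ell_2\rangle$ and $\ell_3=-\ell_1-\ell_2$. Put $m_i=t+\zeta^ip$ and
\[
M=\begin{pmatrix}\ell_1&m_3&c\\c&\ell_2&m_1\\m_2&c&\ell_3\end{pmatrix}.
\]
Then $G=\det M=t^3+p^3+c^3+\ell_1\ell_2\ell_3-cp\sum\zeta^i\ell_i$ has the required form. Up to sign and modulo $\langle t,p,c\rangle^2$, the cofactors of $M$ are
\[
\ell_i\ell_j\ \ (i<j),\qquad\ell_ic,\qquad\ell_im_i.
\]
The first two groups span $U^2+Uc$. For $0\ne m\in\langle t,p\rangle$, at least two of the $m_i$ are not proportional to $m$, and any two of the $\ell_i$ span $U$. So \eqref{eq:star} holds.

\emph{The Pfaffian, $k=3$.} Keep $M$, let $U=\langle\ell_1,\ell_2,d\rangle$, and take $\rho=(d,d,0)^T$ and $\sigma=(c,d,-d)^T$ in \eqref{eq:pf}. The term $\rho^TM\sigma$ is independent of $t$, because $m_3-m_1$ is. Modulo $\langle t,p,c\rangle^2$, the partial derivatives with respect to $\sigma$ and $\rho$ are
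\begin{gather*}
d(\ell_1+c),\quad d(m_3+\ell_2),\quad d(c+m_1),\\
\ell_1c+d(m_3-c),\quad d(\ell_2-m_1),\quad d(c-\ell_3).
\end{gather*}
They span $d\langle t,p,c,\ell_1,\ell_2\rangle+\CC\ell_1c$. The partial derivative with respect to the entry $M_{23}$ is congruent to $-\ell_1c-d^2$, which supplies $d^2$. We then have all the $\rho_i\sigma_j$, and hence all cofactors of $M$. Now \eqref{eq:star} follows from the previous case.

\emph{The Cartan cubic, $k=5$.} Let $G$ be the restriction of a second copy of $F$ to $y_1=0$. It is $t^3$ plus a cubic in the variables of $W$, and the quotient by its tangent ideal is $C$. Choose general $p,c\in W$, and let $U$ be a complement of $\langle p,c\rangle$ in $W$. Then \eqref{eq:star} is Proposition \ref{prop:pencil}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2) and (3)]
Theorem \ref{thm:glue} gives (2) for $n=8,9,11$, and the case $n=10$ follows by restriction to a hyperplane.

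By constructibility, a rank that does not occur on a very general cubic does not occur on a general one. Proposition \ref{prop:lower} therefore excludes all ranks below $9$ on a general sixfold, and hence by restriction on a general sevenfold. On a general eightfold it excludes all ranks below $27$ except $18$. Together with Theorem \ref{thm:known} and part (2), this proves (3).
\end{proof}

\begin{rem}
An Ulrich bundle is semistable, and its Jordan--H\"older factors are again Ulrich \cite[Theorem 2.9]{CH12}. By Proposition \ref{prop:lower}, our bundles of rank $9$ on smooth cubic sixfolds, and of rank $27$ on general cubic eightfolds, are therefore stable.
\end{rem}

\end{document}
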